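\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\wid}{wd}
\newcommand{\eps}{\varepsilon}

\title{Drawing Graphs with a Prescribed Outer Face\\ and Optimal Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider straight-line drawings of an $n$-vertex triangulated plane graph
whose outer face must be a given convex $k$-gon, possibly with further vertices
along its sides. Chambers, Eppstein, Goodrich, and L\"offler achieved resolution
$\Omega(d/n^3)$, where $d$ is the resolution of the complete graph on the corners
of the polygon. We achieve $\Omega(d/(n-k+1))$, which is optimal for every
polygon and every $n$. The bound still holds when designated pairs of sides must
have identically spaced vertices. This answers both open problems of Chambers
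{\it et al.} It also gives every simple triangulation of the torus a periodic
drawing on an $O(n)\times O(n)$ grid with a straight square frame. The previous
area bounds were $O(n^8)$ with a straight frame and $O(n^{5/2})$ without one.
\end{abstract}

\section{Introduction}

A planar graph often has to be drawn inside a shape that was chosen in advance.
For such a drawing to be legible, no vertex should come very close to an edge
that is not incident to it. This paper determines, up to a constant factor, how
much clearance can be guaranteed when the shape is a convex polygon and the
edges are straight.

\subsection{Related Prior Work}

Tutte's method~\cite{tutte} draws a 3-connected planar graph with any convex
polygon as its outer face, but its resolution can be exponentially small; see Di
Battista and Frati~\cite{df} for an analysis. The grid algorithms of de
Fraysseix, Pach, and Pollack~\cite{fpp} and of Schnyder~\cite{schnyder} use only
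quadratic area, as does Felsner's extension to 3-connected
graphs~\cite{felsner}. Their outer face, however, is a triangle.

Duncan, Goodrich, and Kobourov~\cite{dgk} asked for polynomial area with a
prescribed convex outer face. They wanted to display a graph of genus $g$ by
cutting its surface open and drawing the resulting disk, a \emph{polygonal
schema}, as a convex polygon. Chambers, Eppstein, Goodrich, and
L\"offler~\cite{cegl} answered the question with a resolution bound of
$\Omega(d/n^3)$, where $d$ is the resolution of the complete graph on the
corners. For an integer polygon of diameter $D$, they deduced a grid drawing in a
scaled copy of diameter $O(D^4n^6)$. We know of no later improvement to these
bounds. Their paper leaves two problems open: to find the right exponent, and to
space the vertices in the same way on the two copies of each cut path.

The second problem has received attention on the torus, where it amounts to
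making the drawing periodic. Castelli Aleardi, Fusy, and Kostrygin~\cite{cfk}
obtain periodic drawings with a straight rectangular frame on an
$O(n^4)\times O(n^4)$ grid. Without a straight frame, Gon\c{c}alves and
L\'ev\^eque~\cite{gl} use an $O(n^2)\times O(n^2)$ grid for simple
triangulations, and Castelli Aleardi, Devillers, and Fusy~\cite{cdf} use an
$O(n)\times O(n^{3/2})$ grid. The last algorithm takes linear time and also gives
convex drawings of essentially 3-connected maps.

\subsection{Our Results}

We draw a triangulated disk with $n$ vertices and $k$ chord-free boundary paths
in any convex $k$-gon with resolution $\Omega(d/(n-k+1))$, and so in particular
$\Omega(d/n)$. The hidden constant is absolute, and the bound is tight for every
polygon. Boundary paths with equally many edges may be paired, and paired paths
then receive the same spacing. For integer polygons, the grid diameter drops to
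$O(D^3n)$. For simple toroidal triangulations, we get periodic straight-frame
drawings of area $O(n^2)$. We also obtain polynomial resolution when the
positions of \emph{all} the outer vertices are prescribed.

\section{Preliminaries}

Polygons are strictly convex, their sides include their endpoints, and the
vertices of polygons and faces are listed counterclockwise. Graphs are simple.

\subsection{Resolution and Width}

Following~\cite{cegl}, the \emph{resolution} of a straight-line drawing is the
least distance from a vertex to another vertex or to a non-incident edge. The
\emph{potential resolution} of a polygon is the resolution of the complete graph
on its corners. The signed \emph{width} of a triangle is
\[
  \wid(x,y,z)=\frac{\det(y-x,\,z-x)}{\max\{|xy|,|yz|,|zx|\}}.
\]
For a counterclockwise triangle this is the smallest altitude. It is also the
least distance from a vertex to the opposite side, and the thickness of the
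thinnest strip containing the triangle. Hence the potential resolution of a
polygon is the least width of a triangle formed by three corners.

The first two parts of the next lemma play the role of the vertex-moving lemma
of~\cite{cegl}.

\begin{lemma}\label{lem:width}
\begin{enumerate}
\item[(a)] For $x\ne y$ and $r>0$, the set $\{z:\wid(x,y,z)\ge r\}$ is convex.
\item[(b)] If $\wid(x,y,z)>0$ and $x'\ne y'$ lie in this order on the segment
$xy$, then $\wid(x',y',z)\ge\wid(x,y,z)\,|x'y'|/|xy|$.
\item[(c)] An orientation-preserving affine map from an equilateral triangle of
side $1$ onto a triangle $\Delta$ multiplies positive widths by at least
$\wid(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (a) says that an affine function of $z$ is at least a convex
function of $z$. In (b), the determinant is multiplied by $|x'y'|/|xy|$ and the
diameter does not grow. In (c), let $\sigma$ be the smaller singular value of the
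map. Then $\Delta$ fits in a strip of thickness $\sigma$, and every distance is
multiplied by at least $\sigma$.
\end{proof}

\begin{lemma}\label{lem:inscribed}
Let $P$ have potential resolution $d$, and let $0<\eta\le1$. Let $x,y,z$ be
distinct boundary points of $P$ in counterclockwise order, not all on one side.
Suppose that each is a corner or has distance at least $\eta|s|$ from both ends
of its side $s$.
\begin{enumerate}
\item[(a)] If $x$ and $y$ lie on a side $s$, then
$\wid(x,y,z)\ge\eta d\,|xy|/|s|$.
\item[(b)] If no two of the points lie in the relative interior of the same
side, then $\wid(x,y,z)\ge\eta^2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s=cc'$. By Lemma~\ref{lem:width}(b), it suffices to show that
$\wid(c,c',z)\ge\eta d$. This is clear if $z$ is a corner. Otherwise it follows
from Lemma~\ref{lem:width}(a) if the side containing $z$ is disjoint from $s$,
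and from Lemma~\ref{lem:width}(b) if that side shares a corner with $s$.

(b) If two of the points share a side $s$, one of them is a corner. They are then
at least $\eta|s|$ apart, and (a) applies. If all three points are corners, the
width is at least $d$. In the remaining case, replace a non-corner by either end
of its side. Both resulting triples satisfy the hypotheses and have fewer
non-corners, so induction and Lemma~\ref{lem:width}(a) finish the proof.
\end{proof}

\subsection{Combinatorial Embeddings}

A \emph{disk} is a plane graph whose outer face is bounded by a cycle and whose
other faces are triangles. From now on, ``face'' excludes the outer face. A
\emph{chord} is an edge that joins two vertices of the outer cycle but does not
belong to it. A \emph{frame} is a disk with $k\ge3$ outer vertices marked as
\emph{corners}, dividing the outer cycle into paths called \emph{sides}, such
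that no chord has both ends on one side. It is \emph{triangular} if $k=3$.

A \emph{drawing of a frame in a $k$-gon} is a crossing-free straight-line drawing,
with the given embedding, that takes corners and sides to the corresponding
corners and sides of the polygon. The next two lemmas are standard, and we prove
them for completeness.

\begin{lemma}\label{lem:local}
Place the vertices of a frame so that its outer cycle runs once counterclockwise
along the boundary of a convex polygon $P$, injectively and with corners at
corners. If every face has width at least $r>0$, the result is a drawing in $P$
with resolution at least $r$.
\end{lemma}

\begin{proof}
Extend the placement affinely over each face. Adding winding numbers shows that a
generic point is covered once if it lies in $P$, and is not covered otherwise.
Since all faces are positively oriented, the map is open on the interior of the
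disk. So interior points go to the interior of $P$. No two of them have the same
image, since an open set would then be covered twice. Thus the map is an
embedding. A segment from a vertex $v$ to a point of a non-incident edge starts
in a face at $v$ and must meet the side of that face opposite to $v$. Its length
is therefore at least $r$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $p,q$ be non-consecutive outer vertices of a disk, and let $A,A'$ be the two
arcs left by deleting them from the outer cycle. If no edge joins $A$ to $A'$,
there is an induced path from $p$ to $q$ that avoids $A\cup A'$.
\end{lemma}

\begin{proof}
Consider the edges with exactly one end in $A$. Each face has zero or two of
them. The outer cycle has two, one at $p$ and one at $q$. These two are therefore
linked by a sequence of such edges in which consecutive edges share a face. The
ends outside $A$ form a walk from $p$ to $q$, and this walk avoids $A'$ by
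hypothesis. A shortest path avoiding $A\cup A'$ is induced.
\end{proof}

\subsection{Weighted Schnyder Drawings}

A plane graph with outer vertices $a_1,a_2,a_3$ has a Schnyder wood rooted at
these vertices whenever joining them to a new vertex in the outer face makes the
graph 3-connected~\cite{felsner,miller,bfm}. A triangular frame satisfies this
condition. Indeed, it is 2-connected, each of its 2-cuts consists of the ends of
a chord, and both components left by such a cut contain a corner.

We use only the following known properties of the regions of a Schnyder wood
(see~\cite{felsner,bfm} and~\cite[Chapter~2]{book}). For each vertex $v$ of a
triangular frame, the faces are partitioned into sets $R_1(v),R_2(v),R_3(v)$ such
that:
\begin{enumerate}
\item[(S1)] $R_i(v)=\emptyset$ if $v$ lies on the side opposite to $a_i$.
\item[(S2)] If $u$ is a vertex of a face in $R_i(v)$, then
$R_i(u)\subseteq R_i(v)$.
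\item[(S3)] The vertices of each face $f$ can be named $v_1,v_2,v_3$,
counterclockwise, so that $f\in R_i(v_i)$ for all $i$.
\end{enumerate}
Given a triangle $\Delta=a_1a_2a_3$ and positive face weights $w$ of total $1$,
place each vertex $v$ at the point with barycentric coordinates $w(R_i(v))$.
Dhandapani~\cite{dhandapani} used face weights in this way for triangulations.
For an outer edge $e$, let $f_e$ be the face containing $e$.

\begin{lemma}\label{lem:schnyder}
This placement is a drawing in $\Delta$, and it has the following properties.
\begin{enumerate}
\item[(a)] Each face $f$ has width at least $w(f)\wid(\Delta)$. If $f$ contains
$a_3$, the bound remains true when $a_3$ is replaced by any point $y$ such that
the triangle $a_1a_2y$ contains $\Delta$.
\item[(b)] For each side, the faces are partitioned into classes $C_e$, one for
each edge $e$ of the side. The classes do not depend on $w$, we have
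$f_e\in C_e$, and $e$ occupies a fraction $w(C_e)$ of the side.
\item[(c)] If a face $f$ contains $a_i$, every vertex other than $a_i$ has $i$th
coordinate at most $1-w(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Name the vertices of $f$ as in (S3). For $j\ne i$, (S2) gives
$R_i(v_j)\subseteq R_i(v_i)\setminus\{f\}$. So the $i$th coordinate of $v_i$
exceeds that of the other two vertices by at least $w(f)$. Hence $v_i$ has
distance at least $w(f)\wid(\Delta)$ from the opposite side of $f$.

The triples of points in which, for each $i$, the $i$th point has the strictly
largest $i$th coordinate form a convex set. This set contains $(a_1,a_2,a_3)$ and
no collinear triple, so $f$ is positively oriented. If $f$ contains $a_3$, then
$v_3=a_3$ by (S1). The first two coordinates of $y$ are at most $0$ and the third
is at least $1$, so the same inequalities hold with $y$ in place of $a_3$.

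(b) Let $e=uv$ lie on the side from $a_1$ to $a_2$, with $u$ first. By (S1),
neither end is the vertex $v_3$ of $f_e$, so $u=v_1$ and $v=v_2$. Thus
$R_2(u)\subseteq R_2(v)$, and $C_e=R_2(v)\setminus R_2(u)$ contains $f_e$. Along
the side, $R_3$ is empty and $R_2$ grows from the empty set to the set of all
faces. The other sides are symmetric. Lemma~\ref{lem:local} now shows that the
placement is a drawing.

(c) If $f\in R_i(v)$, then $R_i(v)\supseteq R_i(a_i)$ contains every face. Then
$v$ is placed at $a_i$, so $v=a_i$.
\end{proof}

In particular, we can prescribe the positions along one side, the \emph{base}
$a_1a_2$. If an edge $e$ is to occupy a fraction $\ell(e)$ of the base, we give
weight $\ell(e)/(2|C_e|)$ to every face of $C_e$, and an additional $\ell(e)/2$
to $f_e$. We call this \emph{drawing the frame over its base}.

\subsection{Spacing a Path}

A \emph{spacing} of a path assigns a positive number $\lambda(e)$ to each edge.
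To draw the path on a segment, we make the edge lengths proportional to these
numbers. A \emph{request} is a pair $(J,\mu)$, where $J$ is a subpath and $\mu$
is a probability distribution on the edges of $J$. The spacing
\emph{$\eps$-meets} the request if
\[
  \lambda(e)\ge\eps\,\mu(e)\,\lambda(J)\qquad\text{for every edge $e$ of $J$},
\]
where $\lambda(J)$ is the sum over the edges of $J$.

Two requests on a whole path will be useful. The \emph{margin request} puts mass
$1/2$ on the first edge and $1/2$ on the last. Meeting it keeps the internal
vertices a fraction $\eps/2$ of the length away from the ends. Given
edge-disjoint subpaths with positive weights, a \emph{share request} gives each
of them mass proportional to its weight. Meeting it gives each subpath at least
$\eps$ times its proportional share of the length.

\begin{lemma}\label{lem:balance}
If each edge of a path lies in the subpaths of at most $r$ requests, then some
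spacing $\frac1{2r}$-meets all of them.
\end{lemma}

\begin{proof}
Define a nonnegative linear operator $L$ by
\[
 (L\lambda)(e)=\frac1{2r}\sum_{(J,\mu):\,e\in J}\mu(e)\lambda(J).
\]
It at least halves the sum of the entries of a nonnegative vector. Let the path
have $h$ edges, let $t=\lceil\log_2h\rceil$, and put
$\lambda=\sum_{i=0}^tL^i\mathbf 1$. Since $L^{t+1}\mathbf 1\le\mathbf 1$, we get
$L\lambda=\lambda-\mathbf 1+L^{t+1}\mathbf 1\le\lambda$, which implies the claim.
\end{proof}

\section{Drawing a Graph in a Given Polygon}

\subsection{The Problem}

The input is a frame $G$ with $n$ vertices, $k$ corners, and outer cycle $B$,
together with a convex $k$-gon $P$ of potential resolution $d$. These are the
valid problems of~\cite{cegl}; a chord with both ends on one side would rule out
any drawing. The \emph{size} of $G$ is
\[
  m=m(G)=n-k+1,
\]
one more than its number of non-corner vertices. By Euler's formula, a triangular
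frame $T$ has fewer than $2m(T)$ faces.

The input may also include a \emph{pairing}: a collection of disjoint pairs of
sides, with an isomorphism between the two paths of each pair. A drawing is
\emph{matched} if corresponding edges occupy equal fractions of their sides. We
seek a matched drawing of resolution $\Omega(d/m)$.

Throughout this section $0<\eps\le1/2$, and $X\gtrsim Y$ means that
$X\ge\eps^{\kappa}Y$ for an absolute constant $\kappa$. This notation absorbs
constant factors. For the main theorem, $\eps$ will be $1/20$.

\subsection{The Main Idea}

We cut $G$ along chords and induced paths into triangular frames, called
\emph{cells}, and draw the cutting paths straight. The cuts may be nested deeply.
However, we measure each cell directly against boundary points of the polygon, so
the losses from successive cuts do not accumulate. Each cell receives a triangle
whose width is at least proportional to its size.

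Neighboring cells must agree on the positions of their common vertices, and so
must cells that meet across paired sides. We show that a cell needs very little
control over its boundary. It issues one request for each side, and it can be
drawn well with \emph{any} spacings that meet these requests. Each edge is
involved in boundedly many requests, so Lemma~\ref{lem:balance} meets them all.

To make a cell this tolerant, we separate its core from its sides by layers that
absorb the choice of spacing. This idea comes from the rivers
of~\cite{dgk,cegl}. The freedom to lengthen boundary edges has also been used to
align drawings on the cylinder and torus~\cite{cdf}. Our layers are made of
weighted Schnyder drawings and cost only a constant factor in resolution.

\subsection{Splitting into Cells}

A sequence of \emph{seams} is a sequence of paths in $G$ such that the ends of
each path, but none of its internal vertices, lie on $B$ or on earlier paths.
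Given spacings of the sides and seams, we draw the sides of $G$ on those of $P$.
We then draw each seam in turn on the segment between its ends.

\begin{lemma}\label{lem:split}
From $G$ alone, we can construct seams, a partition of the faces into triangular
frames called cells, and requests on the sides and seams, such that:
\begin{enumerate}
\item The corners of the cells lie on $B$ or on seams. Each side of a cell is a
single edge, or a subpath of a side of $G$ or of a seam.
\item An edge of a side is involved in at most four requests, and an edge of a
seam in at most two.
\item If the spacings $\eps$-meet all requests, the corners of each cell $T$ form
a triangle of width $\gtrsim d\,m(T)/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first assume that $G$ has no chords, and use at most two requests per edge.

\medskip\noindent\emph{Sectors.}
Let $c_1,\dots,c_k$ be the corners. Order the vertices of $B$ linearly,
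counterclockwise, starting at the successor $t_0$ of $c_k$ and ending at $c_k$.
Write $B[p,q]$ for the subpath from $p$ to $q$. Write $p\ll q$ if some corner $c$
satisfies $p<c\le q$. Let $t_1\in\{c_1,c_2\}$ be the first corner strictly after
$t_0$.

A \emph{sector} is a disk in $G$ that is bounded, counterclockwise, by a path
from $a$ to $b\ne a$, possibly an edge $bx$, a path $B[x,y]$ with $x\le y$, and
an edge $ya$. The first path is its \emph{front}, and must be induced in the
sector. There are two kinds of sector. In a \emph{closed} sector, $b=x<y$. In an
\emph{open} sector, $b\notin B$ and the edge $bx$ is present.

Initially $G$ is one closed sector, with front $B[t_0,t_1]$ and $y=c_k$. Every
sector will carry a chain $t_0\ll t_1\ll\dots\ll t_j$ and a directed path $\phi$
that satisfy the following invariant.
\begin{quote}
The front is a subpath of $\phi$, in the same direction. The path $\phi$ ends at
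$t_j$, and its first vertex $a^*$ is drawn in the convex hull of
$t_0,\dots,t_{j-1}$. In a closed sector $b=t_j$, and in an open sector
$t_j\ll x$. The initial sector has $j=1$ and $\phi=B[t_0,t_1]$. In every other
sector, $j\ge2$ and $\phi$ is a seam.
\end{quote}

The \emph{target} $t$ of an open sector is $x$. The target of a closed sector is
the earlier of $y$ and the first corner after $x$. If $t=y$, the sector becomes a
cell with corners $a,b,t$. Otherwise $t_j\ll t<y$, and $a,t$ are non-consecutive
on the boundary of the sector. There are then two cases.

\begin{itemize}
\item \emph{No edge of the sector joins the two arcs between $a$ and $t$.}
Lemma~\ref{lem:path} gives an induced path from $a$ to $t$, which we make a new
seam. It cuts off a cell with corners $a,b,t$. The remainder is a closed sector
whose front and path $\phi$ are the new seam. We extend its chain by
$t_{j+1}=t$.

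\item \emph{An edge $vv'$ joins the two arcs, with $t<v'\le y$.}
Since $G$ has no chords, $v\notin B$. So $v$ is a vertex of the front other than
$a$, and $j\ge2$. We cut along $vv'$. The part containing $a$ is an open sector
with front from $a$ to $v$ and boundary path $B[v',y]$. If $v\ne b$, the other
part is a sector of the original kind, with front from $v$ to $b$ and boundary
path $B[x,v']$. These sectors keep the chain and the path $\phi$. If $v=b$, the
original sector was open. We then make the single edge $bx$ a new seam, and treat
the other part as a closed sector with this seam as its front and with
$t_{j+1}=x$.
\end{itemize}

Each new seam starts on the old path $\phi$, and hence in the convex hull of
$t_0,\dots,t_j$. So the invariant is maintained. The process ends because each
cut produces parts with fewer faces. All sides of the cells are induced paths, so
the cells are frames, and the first property holds. We call a cell closed or open
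according to the sector it came from.

\medskip\noindent\emph{Requests.}
We put the margin request on each side and each seam. For a closed cell $T$, the
path $B[b,t]$ lies in one side of $G$. For an open cell $T$, the front lies in
the seam $\phi$. We give this subpath weight $m(T)$. The weighted subpaths of one
side or seam are edge-disjoint, since their cells all lie to its left. We add a
share request for them, if there are any.

The total weight on one side or seam is at most $3m$. To see this, note that the
path has at most $m$ edges, so at most $m$ cells contribute. A non-corner vertex
of a cell is a non-corner of $G$. It is either interior to that cell, or internal
to a unique side or seam, in which case the cell contains all faces at the vertex
on one side of that path. So it is a non-corner of at most two cells, and the
total weight is at most $m+2(m-1)$. The subpath belonging to $T$ therefore
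occupies a fraction at least
\[
  \alpha=\eps\,m(T)/(3m)
\]
of its side or seam. The margin requests let us apply
Lemma~\ref{lem:inscribed} to vertices of $B$ with $\eta=\eps/2$.

\medskip\noindent\emph{The width of a closed cell.}
Let $s$ be the side containing $B[b,t]$. It starts at the last corner $c$ with
$c\le b=t_j$, and its vertices form an interval of our linear order. For $i<j$ we
have $t_i\ll t_j$, so $t_i<c$ and $t_i\notin s$.
Lemma~\ref{lem:inscribed}(a) gives $\wid(t_i,b,t)\ge\eta\alpha d$, and
Lemma~\ref{lem:width}(a) then gives $\wid(a^*,b,t)\ge\eta\alpha d$. The front
either is all of $\phi$ or contains the last edge of the seam $\phi$. In both
cases $|ab|\ge\eta|a^*b|$. By Lemma~\ref{lem:width}(b),
$\wid(a,b,t)\ge\eta^2\alpha d$.

\medskip\noindent\emph{The width of an open cell.}
Here $j\ge2$, and $t_i\ll t_j\ll t$ for all $i<j$. No two of these three vertices
are internal to the same side. Nor do all three lie on one side: the side from
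$c_k$ to $c_1$ misses $t_j$, because $c_1\le t_1<t_j<c_k$, and no other side
contains a $\ll$-chain of three vertices. Lemma~\ref{lem:inscribed}(b) gives
$\wid(t_i,t_j,t)\ge\eta^2d$. By Lemma~\ref{lem:width}(a),
$\wid(a^*,t_j,t)\ge\eta^2d$. By Lemma~\ref{lem:width}(b),
$\wid(a,b,t)\ge\eta^2\alpha d$. This proves the lemma when $G$ has no chords.

\medskip\noindent\emph{Chords.}
In general, we cut $G$ along all its chords into chordless \emph{pieces}. The
corners of a piece $Q$ are those of its vertices that are corners of $G$ or ends
of chords. No chord has both ends on one side $s$ of $G$. Hence, if $Q$ meets
$s$, it does so in a single subpath, and the corners of $Q$ on $s$ are the ends
of that subpath. It follows that $Q$ is a frame whose corners are drawn as a
strictly convex polygon. Let $d_Q$ be its potential resolution.

On each side $s$ of $G$ we put the margin request, and a share request in which
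each subpath $Q\cap s$ having an edge gets weight $m(Q)$. There are at most $m$
such subpaths. A non-corner of a piece is a non-corner of $G$ and lies in no
other piece, so the total weight is at most $2m$. Now take three corners of $Q$.
Apply Lemma~\ref{lem:inscribed}(a) if two of them lie on one side of $G$, and
Lemma~\ref{lem:inscribed}(b) otherwise. As $m(Q)\le m$, we obtain
$d_Q\gtrsim d\,m(Q)/m$.

Finally, we apply the chordless construction to each piece. This adds at most two
requests per edge. A cell $T$ in a piece $Q$ receives width
$\gtrsim d_Q\,m(T)/m(Q)\gtrsim d\,m(T)/m$.
\end{proof}

\subsection{Filling a Cell}

We must draw a cell after the spacings of all three of its sides have been
chosen. For the induction, we also allow \emph{free} sides, whose spacing we
choose ourselves subject to a request from outside.

\begin{lemma}\label{lem:cell}
Let $H$ be a triangular frame with $N$ faces, each of whose sides is declared
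fixed or free. There are requests $(s,\mu_s)$, one for each fixed side $s$ and
depending only on these data, with the following property. Suppose we are given a
triangle $\Delta$, a spacing of each fixed side that $\eps$-meets its request,
and a probability distribution $\nu_s$ on the edges of each free side $s$. Then
$H$ has a drawing in $\Delta$ with the given spacings in which every face has
width $\gtrsim\wid(\Delta)/N$, and every edge $e$ of a free side $s$ occupies a
fraction $\gtrsim\nu_s(e)$ of that side.
\end{lemma}

\begin{proof}
We use induction on the number of fixed sides. There are at most three steps, so
the exponents hidden in $\gtrsim$ remain bounded.

If no side is fixed, give every face weight $1/(4N)$. For each edge $e$ of each
side $s$, add $\nu_s(e)/4$ to the weight of $f_e$. Lemma~\ref{lem:schnyder} gives
the required drawing.

Otherwise, name the corners $a,b,c$ so that the side $bc$ is fixed. If this side
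is a single edge, we declare it free and use induction. So assume that its set
$U^\circ$ of internal vertices is nonempty. Let $U=U^\circ$ if some vertex of
$U^\circ$ is an end of a chord, and let $U=U^\circ\cup\{b\}$ otherwise. In both
cases $U$ induces a path.

\medskip\noindent\emph{Pockets.}
Suppose that a vertex $x\notin U$ has at least two neighbors in $U$. Its edges to
the first and last of them, together with the subpath of $U$ between these
neighbors, bound a triangular frame. We regard that subpath as its base and $x$
as its apex. By planarity, two such frames are nested or have no face in common.
We call the maximal ones \emph{pockets}. Their bases partition the edges of the
path $U$. No apex is $b$ or $c$, because the side $bc$ is induced.

Delete the interior of each pocket, contract $U$ to one vertex $z$, and merge the
two remaining edges of each pocket. All edges from a surviving vertex to $U$ have
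now become a single edge, so the result is a simple graph, and is a disk $H'$.
The faces of $H'$ correspond to the faces of $H$ outside the pockets. Each of
these has at most one vertex in $U$.

\medskip\noindent\emph{The core and the fans.}
Among the vertices of the side $ab$ that are not in $U$, let $b'$ be the neighbor
of $z$ nearest to $a$. Define $c'$ in the same way on the side $ca$. Our choice
of $U$ ensures the following:
\begin{equation}\label{eq:cases}
\begin{minipage}{0.85\textwidth}
If $b\in U$, then $b'$ is the neighbor of $b$ on the side $ab$.
If $b\notin U$, then $b'\ne b$ or $c'\ne c$.
\end{minipage}
\end{equation}
If $a$ is adjacent to $z$, then $b'=c'=a$. Otherwise, consider the disk bounded
by the outer path from $c'$ through $a$ to $b'$ and by the edges $b'z$ and $zc'$.
It has no chord at $z$, so Lemma~\ref{lem:path} gives an induced path from $b'$
to $c'$ across it. This path cuts off a triangular frame with corners $a,b',c'$,
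which we call the \emph{core}.

The faces of $H'$ outside the core form at most three triangular frames with apex
$z$, which we call \emph{fans}. Their bases are the directed paths from $b'$ to
$b$, from $c'$ to $b'$, and from $c$ to $c'$. Their other sides are single edges.
A fan is absent if its base has no edge, and the first fan is also absent if
$b\in U$. Every apex of a pocket is adjacent to $z$, and so belongs to a fan.

\medskip\noindent\emph{Requests.}
For an edge $e$ on the base of a fan or pocket, let $C_e$ be its class in that
frame, as in Lemma~\ref{lem:schnyder}(b). The \emph{class distribution} on the
base of a fan, or on the path $U$, is the distribution proportional to $|C_e|$.
It gives $e$ mass at least $|C_e|/N$.

In the core, we declare $b'c'$ free, and let $ab'$ and $c'a$ inherit their status
from $ab$ and $ca$. The core has fewer fixed sides than $H$, so induction
provides its requests. We define each $\mu_s$ as the average of up to three
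distributions, omitting those that do not exist.
\begin{itemize}
\item For $bc$, we use the unit masses on its first and last edges, and the class
distribution on $U$.
\item For $ab$, if it is fixed, we use the unit mass on its edge at $b$, the
class distribution on the fan base $b'b$, and the distribution requested by the
core on $ab'$.
\item For $ca$, if it is fixed, we do the same with $c,c'$ in place of $b,b'$.
\end{itemize}

\medskip\noindent\emph{Drawing the core.}
By Lemma~\ref{lem:width}(c), we may assume that $\Delta$ is equilateral with side
$1$. Draw the fixed sides with their given spacings. If $ab$ is free, put $b'$ at
its midpoint, unless $b'\in\{a,b\}$. If in addition $b'b$ is the base of a fan,
give its edges the spacing $\nu_{ab}(e)+|C_e|/N$, increased by $1$ for the edge
at $b$. These numbers add up to at most $3$. Treat $ca$ likewise. Each of the
segments $ab'$, $b'b$, $ac'$, $c'c$ is now a single point or has length
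$\gtrsim1$.

If there is a core, its triangle has width $\gtrsim1$, and its fixed sides
$(\eps/3)$-meet its requests. We draw it by induction, with the following
distributions on its free sides. On a side contained in a free side $s$ of $H$,
we use the normalized restriction of $\nu_s$, or any distribution if that
restriction is zero. On $b'c'$, we use the average of the class distribution of
its fan and the unit masses on its first and last edges. The faces of the core
then have width $\gtrsim1/N$.

With or without a core, the boundary of $H$ has now been placed, and its free
sides are as required. Moreover:
\begin{enumerate}
\item[(i)] every edge $e$ on the base of a fan or pocket has length
$\gtrsim|C_e|/N$;
\item[(ii)] every fan base has length $\gtrsim1$, and so does each of its edges
that is incident to $b$ or $c$;
\item[(iii)] every vertex of $U^\circ$ has distance $\gtrsim1$ from $b$ and
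from $c$.
\end{enumerate}

\medskip\noindent\emph{Drawing the fans.}
Consider a fan whose base runs from $p$ to $q$. We claim that all vertices of $U$
lie to the left of the line $pq$, at distance at least some $\delta\gtrsim1$. For
the bases $b'b$ and $cc'$ this follows from (iii), since the former occurs only
when $b\notin U$. For the base $c'b'$, the signed distance from the line is an
affine function on the segment $bc$. It is $\gtrsim|b'b|$ at $b$ and
$\gtrsim|c'c|$ at $c$. If $b'\ne b$, the claim follows because $U$ stays away
from $c$. If $b'=b$, then \eqref{eq:cases} gives $c'\ne c$ and $U=U^\circ$, and
the claim follows because $U$ stays away from $b$.

Call the distance of a point above the line $bc$ its \emph{height}. By
\eqref{eq:cases}, at most one of $p,q$ belongs to $\{b,c\}$, and an end that does
not has height $\gtrsim1$. So the midpoint of $pq$ has height $h\gtrsim1$. Move
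from this midpoint perpendicularly to the left of $pq$ by
$\frac12\min\{h,\delta|pq|\}$, and call the resulting point $o$. Both the height
of $o$ and $\wid(p,q,o)$ are $\gtrsim1$. The triangle $pqo$ has angles at most
$\delta$ at $p$ and $q$. For $u\in U$, the triangle $pqu$ has angles at least
$\delta$ there, since $|pu|,|qu|\le1$. Thus $pqu$ contains $pqo$.

Draw the fan over its base, with $z$ temporarily at $o$. By (i), every face has
weight $\gtrsim1/N$. In each face containing $z$, now replace $z$ by the vertex
of $U$ that belongs to the corresponding face of $H$. By
Lemma~\ref{lem:schnyder}(a), all resulting faces have width $\gtrsim1/N$.

Every vertex of the fan other than $z,b,c$ has height $\gtrsim1$. This is
immediate if $p$, $q$, and $o$ all have such height. Otherwise exactly one of
them is $b$ or $c$. By (ii), the face on the base edge at that corner has weight
$\gtrsim1$. By Lemma~\ref{lem:schnyder}(c), every other vertex then has total
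barycentric weight $\gtrsim1$ on the two high corners.

\medskip\noindent\emph{Drawing the pockets.}
The base and apex of each pocket have been placed, and its apex has height
$\gtrsim1$. If its base has length $\ell$, its triangle therefore has width
$\gtrsim\ell$. Draw the pocket over its base. By (i), each face has weight
$\gtrsim1/(\ell N)$, and hence width $\gtrsim1/N$.

Every face of $H$ comes from the core, a fan, or a pocket.
Lemma~\ref{lem:local} completes the proof.
\end{proof}

\subsection{Putting it Together}

\begin{theorem}\label{thm:main}
Let $G$ be a frame with $n$ vertices, $k$ corners, and any pairing of sides,
possibly empty. Let $P$ be a convex $k$-gon with potential resolution $d$. Then
$G$ has a matched drawing in $P$ with resolution $\Omega(d/(n-k+1))$, where the
hidden constant is absolute.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:split}. Declare all sides of all cells fixed, and add the
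requests of Lemma~\ref{lem:cell}. A request on a single edge is met automatically
and may be dropped. An edge of $B$ borders one cell, so it is involved in at most
five requests. An edge of a seam borders two cells, so it is involved in at most
four.

Identify the two paths in each pair of sides. Every edge is now involved in at
most ten requests. By Lemma~\ref{lem:balance}, there are spacings that agree on
paired sides and $\eps$-meet all requests, with $\eps=1/20$.

Draw the sides and seams with these spacings. By Lemma~\ref{lem:split}, each cell
$T$ receives a triangle of width $\Omega(d\,m(T)/m)$. The cell has fewer than
$2m(T)$ faces, so Lemma~\ref{lem:cell} places its interior vertices with all face
widths $\Omega(d/m)$. Lemma~\ref{lem:local} gives the theorem.
\end{proof}

The construction takes polynomial time with real arithmetic. It consists of
$O(n)$ graph searches and Schnyder wood computations, together with the finite
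sums in Lemma~\ref{lem:balance}.

The triangulation hypothesis can be removed. Suppose that a plane graph has an
outer cycle with chord-free sides. Connect its components by adding edges. Inside
each face with boundary walk $x_1,\dots,x_\ell$, add a cycle $y_1,\dots,y_\ell$,
join $y_i$ to $x_i$ and $x_{i+1}$, and join every $y_i$ to one more new vertex.
This gives a frame with $O(n)$ vertices, so the original graph can be drawn with
resolution $\Omega(d/n)$.

The familiar nested triangles (see, e.g.,~\cite{fpp}) show that
Theorem~\ref{thm:main} is tight.

\begin{theorem}\label{thm:tight}
For every convex $k$-gon $P$ with potential resolution $d$ and every $n\ge k$,
there is an $n$-vertex frame all of whose drawings in $P$ have resolution at most
$3d/(n-k+1)$.
\end{theorem}

\begin{proof}
Triangulate $P$ by diagonals so that one face has width $d$. Inside that face put
$q=\lfloor(n-k)/3\rfloor$ nested vertex-disjoint triangles and the remaining
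vertices, and complete the triangulation. In a drawing with resolution $r$, each
triangle of the nest contains the disks of radius $r$ about the vertices of the
next one. Its width is therefore larger by at least $2r$. The innermost triangle
has width at least $r$, so $d\ge(2q+1)r\ge(n-k+1)r/3$.
\end{proof}

We can also prescribe the entire boundary, as Tutte's method does.

\begin{theorem}\label{thm:pinned}
Let $G$ and $P$ be as in Theorem~\ref{thm:main}, and let $0<\rho\le1/2$. Suppose
that all outer vertices have been placed, in order, so that each outer edge
occupies a fraction at least $\rho$ of its side. Then the placement extends to a
drawing with resolution at least $\rho^{\kappa}d/(n-k+1)$, for an absolute
constant $\kappa$.
\end{theorem}

\begin{proof}
The given spacings $\rho$-meet every possible request on the sides. Repeat the
proof of Theorem~\ref{thm:main}, using Lemma~\ref{lem:balance} only for the seams
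and taking $\eps=\min\{\rho,1/20\}\ge\rho^5$.
\end{proof}

Finally, we pass from resolution to grid size.

\begin{corollary}\label{cor:grid}
In Theorem~\ref{thm:main}, suppose that $P$ has integer corners and diameter $D$.
For some integer $M=O(Dn/d)$, the frame $G$ has a matched drawing in $MP$ with
all vertices at integer points. The diameter of $MP$ is $O(D^3n)$.
\end{corollary}

\begin{proof}
Scale the drawing by an integer $M=O(Dn/d)$ that makes its resolution larger than
$D$. The points dividing a side of $MP$ into $M$ equal parts are integer points
at most $D$ apart. Move each outer vertex to the nearest such point of its side,
breaking ties consistently on paired sides. Move each interior vertex to a
nearest integer point. Since $D\ge\sqrt2$, no vertex moves by more than $D/2$.
During the linear motion no vertex meets a non-incident edge, so the faces keep
their orientations and the outer vertices keep their order. Thus
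Lemma~\ref{lem:local} applies. As noted in~\cite{cegl}, $d\ge1/D$, because a
nondegenerate integer triangle has area at least $1/2$.
\end{proof}

\section{Application to Graphs on Surfaces}

Suppose that a triangulated surface of genus $g$ has been cut into a canonical
polygonal schema with chord-free sides, as in~\cite{dgk,cegl}, giving a frame
with $4g$ corners and $n$ vertices. Pair the two copies of each cut path. A
regular $4g$-gon of diameter $1$ has potential resolution $\sin^2(\pi/(4g))$.
Theorem~\ref{thm:main} therefore draws the schema in this polygon with resolution
$\Omega(1/(g^2n))$, and with corresponding vertices at corresponding positions.
The bound in~\cite{cegl} is $\Omega(1/(g^2n^3))$, without this alignment. A
pairing may identify two sides in either direction, so the theorem applies to
schemas of non-orientable surfaces as well.

On the torus, suitable cuts always exist.

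\begin{corollary}\label{cor:torus}
Every simple triangulation of the torus with $n$ vertices has a crossing-free
straight-line drawing on the flat torus $\mathbb R^2/M\mathbb Z^2$, with vertices
at integer points and $M=O(n)$. The boundary of the fundamental square is covered
by edges of the graph.
\end{corollary}

\begin{proof}
Let $Z$ be a shortest non-contractible cycle. It is induced, since a chord would
split it into two shorter cycles, at least one of them non-contractible. As $Z$
does not bound a face, every face has a vertex off $Z$. Cutting along $Z$ gives a
cylinder. The vertices off $Z$ induce a connected graph: the faces of the
cylinder are connected across edges not on $Z$, each such edge has an end off
$Z$, and the vertices of a face are pairwise adjacent.

Choose a vertex of $Z$. Each of its two copies has a neighbor off $Z$, so the
copies are joined by a path whose internal vertices are off $Z$. A shortest such
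path is induced in the cylinder. Cutting along it gives a frame with four corners
and $O(n)$ vertices. Pair its opposite sides, and apply
Corollary~\ref{cor:grid} to the unit square.
\end{proof}

\section{Conclusion and Open Problems}

The worst-case resolution of a triangulated disk drawn in a prescribed convex
$k$-gon is $\Theta(d/(n-k+1))$, and aligning paired sides does not change the
order of the guarantee. For each fixed integer polygon, quadratic area suffices.
Our proof loses a large constant factor, and it would be useful to reduce it.

We do not know the best dependence on $D$ in Corollary~\ref{cor:grid}, or the best
exponent of $\rho$ in Theorem~\ref{thm:pinned}. Also, we handle a graph with
larger faces by triangulating it, so those faces need not be drawn convex. It
remains to be decided whether 3-connected graphs admit the same resolution with
all faces convex.

\end{document}
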